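\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Definition}[Th]{Definition}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\T}{\mathbf{T}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\X}{\mathfrak{X}}
\newcommand{\sL}{\mathscr{L}}\newcommand{\rb}{\bar\rho}
\newcommand{\sym}{\op{Sym}^2}\newcommand{\Sel}{\op{Sel}}
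\newcommand{\len}{\op{length}}\newcommand{\bA}{\mathbf{A}}
\newcommand{\bff}{\mathbf{f}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}\newcommand{\be}{\mathbf{e}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Common divisors of symmetric square L-values]{Common Divisors of Twisted Symmetric Square L-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67 (primary), 11F33, 11R23}
\keywords{Symmetric square L-functions, non-vanishing modulo $p$, congruences, $\mu$-invariants}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$, and let $p\geq5$ be a prime of good reduction for which $E[p]$ is irreducible. By a theorem of Ash and Stevens, the Dirichlet twists of $L(E,1)$, divided by the N\'eron periods, have no common factor above $p$. We settle the corresponding question for the symmetric square of $E$. Its twisted critical values have a common factor above $p$ if and only if $E[p]$ is induced from a real quadratic field. In that case they are all divisible by $p$, and the $p$-adic L-function of Coates and Schmidt has positive $\mu$-invariant. In all other cases, there are twists of order $p^n$ whose values have valuation $O(n/p^n)$.
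\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, with newform $f$ and N\'eron periods $\Omega^\pm$. We fix a prime $p$ and an isomorphism $\mathbb{C}\cong\overline\Q_p$, and write $v$ for the valuation with $v(p)=1$. Let $\rb$ be the representation of $G_\Q$ on $E[p]$. The following assumptions are in force throughout.
\begin{itemize}
\item We have $p\geq5$ and $p\nmid N$.
\item The representation $\rb$ is irreducible.
\end{itemize}
The numbers $L(E,\xi,1)/\Omega^{\xi(-1)}$, for Dirichlet characters $\xi$ of conductor prime to $Np$, are then $p$-integral. Ash and Stevens \cite{AS}, \cite{Ste} showed that they have no common factor above $p$, so that the twisted values determine the periods up to units. Their proof rests on the fact that modular symbols generate the homology of a modular curve.

It is natural to ask for the common divisor of the twisted critical values of an L-function of higher degree. The generation argument is then unavailable, and little is known. Tilouine and Urban \cite{TU} identify the shortage of non-vanishing theorems modulo $p$ as an obstacle to proving integral period relations, and Ricoul \cite{Ric} meets the same obstacle for $\op{GL}_3$. The purpose of this paper is to decide when such a common divisor exists for the symmetric square of $E$. The direct analogue of the Ash--Stevens theorem turns out to have exactly one class of exceptions.

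We need some notation. Fix a finite set $S$ of primes which contains the divisors of $2N$ and does not contain $p$. Let $\X$ be the set of even primitive Dirichlet characters whose conductor is prime to $p$ and to the primes in $S$. For even $\chi$, the critical points of $L(\sym E\otimes\chi,s)$ are $s=1,2$. Let $L_S$ denote this function with the Euler factors at $S$ removed, let $\tau$ denote the Gauss sum, and put
\[
\Omega=|\Omega^+\Omega^-|,\qquad
\sL_S(\chi)=\frac{\pi\,\tau(\bar\chi)\,L_S(\sym E\otimes\chi,1)}{\Omega}.
\]
Up to factors of $2$ and $i$ this is the normalization of Coates and Schmidt \cite{CS}, and $\sL_S(\chi)$ is algebraic by Sturm \cite{Stu}. We call $\rb$ \emph{real dihedral} if $\rb\cong\rb\otimes\epsilon_K$, where $\epsilon_K$ is the character of a real quadratic field $K$.

\begin{Th}\label{main}
We have $v(\sL_S(\chi))\geq0$ for all $\chi\in\X$, and
\[
\inf_{\chi\in\X}v(\sL_S(\chi))=0\iff\rb\text{ is not real dihedral}.
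\]
More precisely, the following statements hold.
\begin{enumerate}
\item If $\rb$ is real dihedral, then $v(\sL_S(\chi))\geq1$ for all $\chi\in\X$.
\item Otherwise there is a constant $C=C(E,p,S)$ such that, for every $n\geq1$, infinitely many $\chi\in\X$ of order $p^n$ satisfy
$v(\sL_S(\chi))\leq Cn/p^n$.
\end{enumerate}
\end{Th}

We do not assume that $E$ is ordinary at $p$ or semistable, nor that $\rb$ is surjective or of conductor $N$. The divisibility in (1) extends to characters of $p$-power conductor, and has the following consequence in Iwasawa theory.

\begin{Th}\label{mu}
Suppose that $\rb$ is real dihedral. Then $E$ is ordinary at $p$, and the $p$-adic L-function of $\sym E$ over the cyclotomic $\Z_p$-extension, normalized by $\Omega$, has $\mu$-invariant at least $1$.
\end{Th}

\begin{Remark}
The exceptional case occurs for infinitely many $j$-invariants when $p=5$. One example is $j=49632^3/89^5$, with $K=\Q(\sqrt{29})$; see Section \ref{examples}. It does not occur when $p\geq11$.
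\end{Remark}

\begin{Remark}
The removed Euler factors are $p$-integral, so the bound in (2) also holds for the primitive values. Two finer questions are left open. We show that the valuations in (2) tend to zero, but we do not produce a single character whose value is a unit. And we do not determine whether the infimum in (1) equals $1$.
\end{Remark}

We now describe the closest earlier work. The integrality assertion is not the new part of Theorem \ref{main}. Results of this kind go back to Hida, and Ray, Sujatha and Vatsal \cite{RSV} give a detailed proof for ordinary forms of any even weight. We use their description of Shimura's kernel and their observation that the Hecke algebra is semisimple at a depleted level. For quadratic $\chi$, Tilouine and Urban \cite{TU} identify the twisted value with the order of a Selmer group, under minimality hypotheses. That theorem does not decide whether any of the values is prime to $p$. Hecke algebras attached to real dihedral representations, and their twisting involutions, were studied by Cho--Vatsal \cite{CV} and Hida \cite{Hi20}. Algebraic $\mu$-invariants of symmetric powers were studied by Drinen \cite{Dr}. An Euler characteristic count for Selmer groups predicts the exception (Remark \ref{euler}), and we claim no novelty for that count. Our proof of the divisibility of the L-values uses neither the Bloch--Kato conjecture nor a main conjecture.

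The rest of this introduction outlines the proofs. By Shimura's integral representation, the values of the twisted symmetric squares of all eigenforms congruent to $f$ are the specializations of one element $t$ of a Hecke algebra, once they are divided by products $\Omega_g^+\Omega_g^-$ of periods. In the real dihedral case, twisting by $\epsilon_K$ permutes these eigenforms and leaves their symmetric squares unchanged. We show that it preserves one of the two periods and changes the sign of the other. Thus $t$ takes opposite values at two congruent eigenforms, and both values are divisible by $p$. This is carried out in Section 2.

For (2), we bound the product of the values over all characters of a cyclic field $F$ of degree $p^n$. This product is the symmetric square value of the base change of $f$ to $F$, a point of view which goes back to Doi--Hida--Ishii \cite{DHI} and is also used in \cite{TU}. In Section 3 we pair the base change with a product of two Eisenstein series of weight one. Together with the theorem of Ash and Stevens, this bounds the valuation of the product by the length of an adjoint Selmer group over $F$. In Section 4 we choose $F$ so that this length is $O(n)$, using the transverse local conditions of Mazur and Rubin \cite{MR}. There are $p^n$ characters, so the theorem follows.

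\section{Integrality and congruences for symmetric square L-values}

\subsection{Definitions and normalizations}
We write $a\sim b$ if $v(a)=v(b)$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, enlarged as needed. For forms of weight two on $\Gamma_0(M)$, one of them cuspidal, put
\[
\langle g,h\rangle=\int_{\Gamma_0(M)\backslash\mathfrak{H}}g\bar h\,dx\,dy,\qquad
\{g,h\}=\langle g,h^c|w_M\rangle .
\]
Here $h^c$ has the complex conjugate Fourier coefficients and $w_M$ is the Fricke involution. The second pairing is bilinear, and all Hecke operators are self-adjoint for it.

For a cusp form $g$, let $\varphi_g$ be the modular symbol $(r,s)\mapsto2\pi i\int_r^sg\,dz$, and let $\varphi_g^\pm$ be its even and odd parts. The Manin constant of the optimal curve is prime to $p$ \cite{Maz}, and $\rb$ is irreducible. Hence $\varphi_f^\pm/\Omega^\pm$ takes values in $\Z_{(p)}$, and its class in $H^1(X_0(N),\F_p)$ is nonzero.

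Let $\cG$ be the image of $\rb$, and let $V=\op{Ad}^0\rb$.

\begin{Lemma}\label{image}
We have $H^1(\cG,V)=H^1(\cG,V(1))=0$, and one of the following holds.
\begin{enumerate}
\item[(a)] $V$ is absolutely irreducible.
\item[(b)] $V=\epsilon_K\oplus V_2$, where $K$ is a quadratic field unramified outside $N\infty$ and $V_2$ is absolutely irreducible. The projective image of $G_K$ is cyclic of order at least $4$, and $K$ is the only field with $\rb\cong\rb\otimes\epsilon_K$.
\end{enumerate}
If $K$ is real in (b), then $E$ is ordinary at $p$ and $p$ splits in $K$.
\end{Lemma}

\begin{proof}
As $\rb$ is odd, it is absolutely irreducible. If $p$ divides $\#\cG$, then $\cG=\op{GL}_2(\F_p)$ by \cite{Se}, and (a) holds. For the upper unipotent subgroup $U$, the group $H^1(U,V(i))$ is a line on which $\op{diag}(a,d)$ acts by $(d/a)^2(ad)^i$. This character is nontrivial for $i=0,1$, which gives the vanishing.

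Suppose that $p\nmid\#\cG$. The vanishing is clear, and the projective image of inertia at $p$ is cyclic of order $p\pm1\geq4$ \cite{Se}. If $V$ is not absolutely irreducible, it contains a character, necessarily quadratic, and $\rb$ is induced from the corresponding field $K$. Elements outside $G_K$ have projective order $2$, so inertia at $p$ lies in $G_K$. This gives (b).

If $K$ is real, the abelian group $\rb(G_K)$ contains a complex conjugation, so it is diagonalizable over $\F_p$. Hence $E$ is ordinary. The image of the decomposition group at $p$ is then reducible of order prime to $p$, and so abelian. Elements outside $G_K$ invert the projective image of inertia, so the decomposition group lies in $G_K$.
\end{proof}

\subsection{Depleted eigenforms}
Let $M=\prod_{\ell\in S}\ell^{2+\op{sw}_\ell}$, where $\op{sw}_\ell$ is the Swan exponent of $\rb$ at $\ell$. The \emph{depletion} of $\sum a_nq^n$ is obtained by omitting all $n$ divisible by a prime in $S$. Consider the newforms of weight two and trivial character, with level supported on $S$ and residual representation $\rb$. Let $\cB$ be the set of their depletions, and let $f_S\in\cB$ be the depletion of $f$. The following lemma is standard; compare \cite[\S4.2]{DDT} and \cite[\S2]{RSV}.

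\begin{Lemma}\label{basis}
The forms in $\cB$ have level $M$. They form a basis of $S_2(\Gamma_0(M),\cO)_\m\otimes\Q$, where $\m$ is the maximal ideal of the full Hecke algebra attached to $f_S$.
\end{Lemma}

\begin{proof}
Let $g$ be such a newform, and let $e_\ell$ be the degree of its Euler factor at $\ell\in S$. Swan exponents are preserved by reduction modulo $p$, so the level of $g$ has exponent $2+\op{sw}_\ell-e_\ell$ at $\ell$. The $g$-isotypic space of level $M$ is thus a tensor product over $\ell\in S$ of spaces of dimension $e_\ell+1$. On the factor at $\ell$, the eigenvalues of $U_\ell$ are $0$ and the $e_\ell$ inverse roots of the Euler factor, which are $p$-adic units. Since $U_\ell\in\m$, only the line spanned by the depletion survives localization. Finally, $a_p(g)$ is determined modulo the maximal ideal of $\cO$ by $\rb|_{G_{\Q_p}}$, so this line does survive.
\end{proof}

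Let $\T$ be the localization at $\m$ of the Hecke algebra over $\cO$. It is reduced, and its homomorphisms to $\cO$ are the eigenvalue maps $\lambda_g$ for $g\in\cB$.

\subsection{Shimura's kernel}
\begin{Proposition}\label{kernel}
For each $\chi\in\X$ there is a form $h_\chi\in M_2(\Gamma_0(M),\cO)$ such that
\[
\tau(\bar\chi)\,L_S(\sym g\otimes\chi,1)=\pi\{g,h_\chi\}\qquad\text{for all }g\in\cB .
\]
\end{Proposition}

\begin{proof}
Let $m$ be the conductor of $\chi$, and put $M'=Mm^2$. Note that $4\mid M$. Shimura's formula \cite[(1.5)]{Sh75} at $s=1$ says that, up to a power of $2$,
\[
L_S(\sym g\otimes\chi,1)=\langle g,\theta\Phi\rangle_{\Gamma_0(M')}.
\]
Here $\theta=\sum_{j\in\Z}\bar\chi(j)q^{j^2}$, and $\Phi$ is an Eisenstein series of weight $3/2$ which does not depend on $g$. The expansions at the cusp $0$ are computed in \cite[\S3]{Sh75} and \cite[pp.~212--213]{Sch86}, and are collected in \cite[\S2]{RSV}. Up to roots of unity and fractional powers of integers prime to $p$, they are
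\begin{equation}\label{expansions}
\begin{split}
\theta|w_{M'}&=\frac{\tau(\bar\chi)}{\sqrt m}\sum_{j\in\Z}\chi(j)q^{Mj^2/4},\\
\Phi|w_{M'}&=\frac{\pi}{\sqrt m}\Big(L_{M'}(-1,\chi_0^2)+\sum_{\nu>0}L_{M'}(0,\chi_0\epsilon_\nu)\beta(\nu)q^\nu\Big).
\end{split}
\end{equation}
In these formulae $\chi_0$ is one of $\chi^{\pm1}$, each $\epsilon_\nu$ is an odd quadratic character, $\beta(\nu)\in\Z[\chi]$, and $L_{M'}$ omits the Euler factors at $M'$. The terms with $\nu<0$ are absent because they contain the value at $0$ of $L_{M'}$ for an even character, which is zero.

The Dirichlet L-values in \eqref{expansions} are integral at all primes above $p$, because the conductors are prime to $p$ and $p\geq5$. So the same is true of the coefficients of $\pi^{-1}(\theta\Phi)|w_{M'}$. Since $p\nmid M'$, the $q$-expansion principle \cite{Ka} shows that this property is preserved by the Fricke involutions and by the trace to $\Gamma_0(M)$. Up to a power of $2$, we may take $h_\chi=\tau(\bar\chi)\pi^{-1}(\op{Tr}(\theta\Phi)|w_M)^c$.
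\end{proof}

\subsection{Periods and the Hecke algebra}
Let $H=H^1(X_0(M),\cO)_\m=H^+\oplus H^-$. Since $\m$ is not Eisenstein, $H$ is also the localization of the module of $\cO$-valued modular symbols for $\Gamma_0(M)$. As $p\nmid2M$ and $\rb$ is irreducible, the multiplicity one theorem \cite[Theorem 5.2]{Rib} says that $\op{Hom}_\cO(H,\cO)/\m$ has dimension $2$. It follows that each $\op{Hom}_\cO(H^\pm,\cO)$ is free of rank one over $\T$. Choose generators $\gamma^\pm$, and put
\[
\Omega_g^\pm=\gamma^\pm(\varphi_g^\pm)\neq0\qquad(g\in\cB).
\]
The symbol $\varphi_{f_S}$ is a $\Z_{(p)}$-linear combination of the symbols $\varphi_f(dr,ds)$ with $d\mid M$. Hence $\varphi^\pm_{f_S}/\Omega^\pm\in H$, and so
\begin{equation}\label{periods}
v(\Omega_{f_S}^+\Omega_{f_S}^-/\Omega)\geq0 .
\end{equation}
The next lemma is a form of Hida's comparison of the Petersson product with an algebraic pairing \cite{Hi93}, made for all $g\in\cB$ at once.

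\begin{Lemma}\label{element}
For every $h\in M_2(\Gamma_0(M),\cO)$ there is $t_h\in\T$ such that
\[
\lambda_g(t_h)=\frac{\pi^2\{g,h\}}{\Omega_g^+\Omega_g^-}\qquad\text{for all }g\in\cB .
\]
\end{Lemma}

\begin{proof}
We may replace $h$ by its $\m$-component, which is cuspidal. The pairing $[x,y]=x\cup(y|w_M)$ is $\T$-bilinear and puts $H^+$ and $H^-$ in perfect duality. Writing the cup product as an integral gives $[\varphi_g^+,\varphi_g^-]=\kappa\pi^2\{g,g\}$, where $\kappa=\pm4i$ is independent of $g$. In particular $\{g,g\}\neq0$.

Define $x\in H^+$ by $[x,\cdot\,]=\gamma^-$. Then $x$ generates $H^+$ freely over $\T$, and $x=\sum_g\Omega_g^-\varphi_g^+/[\varphi_g^+,\varphi_g^-]$. Therefore the functional
\[
t\mapsto\gamma^+(tx)=\sum_{g\in\cB}\lambda_g(t)\frac{\Omega_g^+\Omega_g^-}{\kappa\pi^2\{g,g\}}
\]
generates the $\T$-module $\op{Hom}_\cO(\T,\cO)$. This module also contains
\[
t\mapsto a_1(h|t)=\sum_{g\in\cB}\lambda_g(t)\frac{\{g,h\}}{\{g,g\}} .
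\]
Write the second functional as $\kappa t_h$ times the first, and compare the coefficients of $\lambda_g$.
\end{proof}

Taking $h=h_\chi$, we obtain $t_\chi\in\T$ with
\begin{equation}\label{tchi}
\lambda_g(t_\chi)=\frac{\pi\,\tau(\bar\chi)L_S(\sym g\otimes\chi,1)}{\Omega_g^+\Omega_g^-},
\qquad v(\sL_S(\chi))\geq v(\lambda_{f_S}(t_\chi)).
\end{equation}
The inequality comes from \eqref{periods}. It proves the integrality assertion of Theorem \ref{main}.

\subsection{The twisting involution}
Suppose that $\rb$ is real dihedral. Write $\epsilon=\epsilon_K$, and let $D>0$ be the discriminant of $K$. The map $g\mapsto g'=\sum\epsilon(n)a_n(g)q^n$ is an involution of $\cB$.

\begin{Proposition}\label{sign}
The generators $\gamma^\pm$ can be chosen so that $\Omega_{g'}^+\Omega_{g'}^-=-\Omega_g^+\Omega_g^-$ for all $g\in\cB$.
\end{Proposition}

\begin{proof}
Let $u_a$ be the translation $z\mapsto z+a/D$, and define an operator on modular symbols by
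\[
J=\frac1{\sqrt D}\sum_{a\bmod D}\epsilon(a)u_a^* .
\]
As $\epsilon$ is even, $J\varphi_g^\pm=\varphi_{g'}^\pm$. As $p\nmid D$, the operator $J$ takes $\cO$-valued symbols to $\cO$-valued symbols. By Lemma \ref{basis}, $J$ is thus an involution of $H$ which preserves $H^\pm$ and normalizes $\T$. It acts on the two lines $\op{Hom}_\cO(H^\pm,\cO)/\m$ by signs $e_\pm$.

We claim that $e_+\neq e_-$. View $H$ as \'etale cohomology, with its $\T$-linear action of $G_\Q$. The $u_a$ are automorphisms of the covering of $X_0(M)$ attached to $\Gamma_0(MD^2)\cap\Gamma_1(D)$. Give this curve the $\Q$-structure defined by rational $q$-expansions. Since $u_a$ acts by $q\mapsto\zeta_D^aq$, an element $\sigma\in G_\Q$ with $\sigma\zeta_D=\zeta_D^b$ conjugates $u_a$ to $u_{ab}$; compare \cite{Sh73}. Hence $\sigma J\sigma^{-1}=\epsilon(\sigma)J$ on $H$. Taking $\epsilon(\sigma)=-1$, we see that $J$ is not a scalar on $\op{Hom}_\cO(H,\cO)/\m$. This proves the claim.

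Replace $\gamma^\pm$ by $\frac12(\gamma^\pm+e_\pm\gamma^\pm\circ J)$, which is again a generator. Then $\Omega_{g'}^\pm=e_\pm\Omega_g^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The forms $f_S$ and $f_S'$ have the same symmetric square L-function outside $S$. By \eqref{tchi} and Proposition \ref{sign}, we get $\lambda_{f_S'}(t_\chi)=-\lambda_{f_S}(t_\chi)$. On the other hand, $a_\ell(f)\equiv0\pmod p$ for every prime $\ell\notin S$ inert in $K$. Thus $\lambda_{f_S'}\equiv\lambda_{f_S}\pmod{p\cO}$ on all of $\T$, and $2\lambda_{f_S}(t_\chi)\in p\cO$. Now apply the inequality in \eqref{tchi}.
\end{proof}

\subsection{The $\mu$-invariant, and examples}\label{examples}
For $E$ ordinary at $p$, let $\alpha$ be the unit root of Frobenius. The $p$-adic L-function of \cite{CS}, \cite{Sch88}, \cite{Hi90} is an element $\sL_p\in\Z_p[[T]]\otimes\Q$. Its value at a nontrivial character $\chi$ of $p$-power order and conductor $p^r$ is a unit times $\alpha^{-2r}\pi\tau(\bar\chi)L(\sym E\otimes\chi,1)/\Omega$.

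\begin{proof}[Proof of Theorem \ref{mu}]
Ordinarity was shown in Lemma \ref{image}. We repeat the argument at level $Mp$, with $U_p-\alpha\in\m$. The set $\cB$ now consists of depleted ordinary $p$-stabilized newforms, including those which are new at $p$. Lemma \ref{basis} still holds, because only one stabilization of a form of level prime to $p$ is ordinary. The set $\cB$ is stable under twisting because $\epsilon(p)=1$. Multiplicity one holds by \cite[Theorem 2.1(ii)]{Wi}, since the two characters occurring in $\rb|_{G_{\Q_p}}$ are distinct. The symbol of the stabilization of $f$ is $\varphi_f(r,s)-\alpha^{-1}\varphi_f(pr,ps)$, so \eqref{periods} holds as well. Lemma \ref{element} and Proposition \ref{sign} therefore carry over.

It remains to check Proposition \ref{kernel} for $\chi$ of $p$-power order and conductor $m=p^r$, where $r\geq2$. Let $\omega_p$ be the Teichm\"uller character. A value $L(1-k,\psi)$ with $k=1,2$ can fail to be $p$-integral only if $\psi\omega_p^k$ has $p$-power order. As $p\geq5$, this does not happen in \eqref{expansions}. The Gauss sum has valuation $r/2$ at every prime above $p$. So $p^{r/2}\pi^{-1}(\theta\Phi)|w_{M'}$ is integral at these primes. In weight two, the trace from level $M'=Mp^{2r}$ to level $Mp$ satisfies
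\[
\op{Tr}(\theta\Phi)|w_{Mp}=(\theta\Phi)|w_{M'}|U_p^{2r-1}.
\]
Hence $h_\chi$ is again integral.

We conclude that $v(\sL_S(\chi))\geq1$ for all such $\chi$. The Euler factors at $S$ are Iwasawa functions with $\mu$-invariant zero. By Weierstrass preparation, $v(\sL_S(\chi))$ tends to $\mu(\sL_p)$ as $r\to\infty$.
\end{proof}

To give examples, recall that $X_0(25)$ classifies elliptic curves with an ordered pair of distinct subgroups of order $5$. The exchange of the subgroups acts on the Hauptmodul $h=\eta(z)/\eta(25z)$ by $h\mapsto5/h$. With $t=h+5/h$, the $j$-invariant is
\[
j=\frac{(t+5)^3(t^2-5)^3(t^2+5t+10)^3}{(t^2+5t+5)^5};
\]
compare \cite{Zy}. Let $t\geq7$ be an integer with $t\not\equiv0,3\pmod5$. Then $j\equiv t\not\equiv0,1728\pmod 5$, so some curve $E/\Q$ with this invariant has good reduction at $5$. Its two subgroups are defined over the real quadratic field $K=\Q(\sqrt{t^2-20})$, and are exchanged by $G_\Q$. Looking at inertia at $5$ shows that $G_K$ acts on them by distinct characters. So $E[5]$ is irreducible and real dihedral. The example in the introduction is $t=7$.

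In general, a real dihedral $\rb$ has image in the normalizer of a split Cartan subgroup. For $p\geq11$ this forces complex multiplication, by \cite{BPR} and \cite{BDMTV}. The field $K$ of Lemma \ref{image} is then imaginary, so there are no exceptional curves for these primes.

\section{Base change: the analytic side}

\subsection{Two auxiliary characters}
We use the theorem of Ash and Stevens in the following form, and recall its short proof.

\begin{Lemma}\label{AS}
For each sign, there are infinitely many nontrivial characters $\xi$ of prime conductor with $\xi(-1)=\pm1$ and $L(E,\xi,1)\sim\Omega^\pm$.
\end{Lemma}

\begin{proof}
Put $[r]=\varphi_f^\pm(\infty,r)/\Omega^\pm\bmod p$. The homomorphism $\gamma\mapsto[\gamma0]-[0]$ on $\Gamma_0(N)$ is nonzero, and kills $-1$ and all parabolic elements. It is not Eisenstein, so it is nonzero on $\Gamma(Np)$; see \cite[\S4.5]{DDT}. Choose $\gamma\equiv-1\pmod{Np}$ outside its kernel. After multiplying $\gamma$ on the right by a power of $\mat1{Np}01$, we may assume that $\gamma0=b/\ell$ for an arbitrarily large prime $\ell\equiv-1\pmod{Np}$. Thus $[b/\ell]\neq[0]$. But $[1/\ell]=[0]$, because $1/\ell=\mat10{\ell+1}1\mat1{-1}01\,0$. So $a\mapsto[a/\ell]$ is not constant on $(\Z/\ell\Z)^\times$, a group of order prime to $p$. Hence $\sum_a\bar\xi(a)[a/\ell]\neq0$ for some $\xi\neq1$, and Birch's formula gives the lemma.
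\end{proof}

Fix such characters $\xi_1$ (even) and $\xi_2$ (odd), with distinct conductors $\ell_1,\ell_2\notin S\cup\{p\}$. Fix also $n\geq1$.

\begin{Definition}
A prime $q\notin S$ is \emph{admissible} if $q\equiv1\pmod{p^n\ell_1\ell_2}$ and $\rb(\op{Frob}_q)$ has distinct eigenvalues. A cyclic field $F$ of degree $d=p^n$ over $\Q$ is \emph{admissible} if every prime which ramifies in $F$ is admissible and totally ramified.
\end{Definition}

For the rest of this section $F$ is admissible. Let $Q$ be its set of ramified primes, and let $\Delta=\op{Gal}(F/\Q)$. The field $F$ is totally real, the characters of $\Delta$ lie in $\X$, and $\rb(G_F)=\cG$. Let $\bff$ be the base change of $f$ to $F$. It is a Hilbert newform of parallel weight two, trivial central character and level $\n=N\cO_F$.

\begin{Lemma}\label{unit}
We have $L(\bff,\xi_1,1)L(\bff,\xi_2,1)\sim\Omega^d$, where each $\xi_i$ is composed with the norm.
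\end{Lemma}

\begin{proof}
We have $L(\bff,\xi_i,1)=\prod_\chi L(E,\xi_i\chi,1)$, the product being over the characters of $\Delta$. Each $\chi\neq1$ has conductor $\prod_{q\in Q}q$, and its nonzero values reduce to $1$. By Birch's formula and the Hecke relations for modular symbols, $\tau(\overline{\xi_i\chi})L(E,\xi_i\chi,1)/\Omega^\pm$ has the same reduction as
\[
\prod_{q\in Q}(a_q(f)-2)\cdot\tau(\bar\xi_i)L(E,\xi_i,1)/\Omega^\pm .
\]
Here we used that $\xi_i(q)=1$. The eigenvalues of $\rb(\op{Frob}_q)$ are distinct with product $1$, so $a_q(f)\not\equiv2\pmod p$.
\end{proof}

\subsection{A Rankin--Selberg computation}
Let $\A$ be the adele ring of $F$, let $\mathfrak d$ be the different, and let $e$ be the standard character of $\A/F$. We use self-dual additive measures. Multiplicative measures are $dt/|t|$ at real places, and give volume $1$ to the units at finite places. On $\op{PGL}_2(\A)$ we use $|y|^{-1}dx\,d^\times y\,dk$, where $dk$ has mass $1$. Let $K_0(\n)\subset\op{GL}_2(\widehat\cO_F)$ be the usual subgroup, and let $i(\n)$ be its index.

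A holomorphic form of parallel weight $k$ has an expansion
\[
\bh\mat yx01=|y|^{k/2}\Big(c_0(y)+\sum_{a\gg0}c(ay)\,e(ax)\,e^{-2\pi\op{Tr}(ay_\infty)}\Big)\qquad(y_\infty\gg0).
\]
For forms of $K_0$-level, possibly with character, $c(y)$ depends only on the ideal $\fa=y\mathfrak d$. It is then the usual coefficient $c(\fa,\bh)$ of \cite{Sh78}. We call $\bh$ \emph{integral} if all values of $c_0$ and $c$ are algebraic with $v\geq0$. Products of integral forms are integral. By the $q$-expansion principle \cite[\S5]{DR}, an integral form of level prime to $p$ is integral at all cusps. So traces between levels prime to $p$ preserve integrality.

Let $L^*(\sym\bff,s)$ be the symmetric square L-function with the factors at the primes of additive reduction removed.

\begin{Proposition}\label{rankin}
There is an integral form $\bh$ of weight two, level $\n$ and trivial central character such that
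\[
\frac{\langle\bh,\bff\rangle}{\langle\bff,\bff\rangle}\sim
\frac{\pi^dL(\bff,\xi_1,1)L(\bff,\xi_2,1)}{L^*(\sym\bff,2)} .
\]
\end{Proposition}

\begin{proof}
The method is classical \cite{Ja}, \cite{Sh78}. We give the computation because the constants must be controlled as $F$ varies. Put $\fc=\ell_1\ell_2\n$. Powers of $2$, of $\op N\mathfrak d$ and of the norms of primes dividing $\fc$ are $p$-adic units, and will be ignored.

Let $\omega$ be the idele class character attached to $\xi_1\xi_2\circ\op N$. There is an Eisenstein series $\bg$ of weight one, level $\ell_1\ell_2$ and central character $\omega$, with
\[
c_0=0,\qquad c(\fa,\bg)=\sum_{\fa_1\fa_2=\fa}\xi_1(\op N\fa_1)\xi_2(\op N\fa_2);
\]
see \cite[Proposition 2.1]{DDP}. It is integral.

For a Schwartz function $\phi$ on $\A^2$, put
\[
u_s(g)=|\det g|^s\int_{\A^\times}\phi((0,t)g)\,\omega(t)|t|^{2s}d^\times t,\qquad
\be_s(g)=\sum_{\gamma\in B(F)\backslash\op{GL}_2(F)}u_s(\gamma g),
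\]
where $B$ is the upper triangular subgroup. We choose the local components of $\phi$ as follows.
\begin{itemize}
\item At real places, $\phi(x,y)=(y-ix)e^{-\pi(x^2+y^2)}$.
\item At primes dividing $\fc$, $\phi(x,y)=\omega^{-1}(y)$ if $x\in\fc$ and $y$ is a unit, and $\phi(x,y)=0$ otherwise.
\item Elsewhere, $\phi$ is the characteristic function of the standard lattice.
\end{itemize}
Let $\tilde\phi(a,b)=\int\phi(a,x)e(-bx)\,dx$. The Whittaker function of $\be=\be_{1/2}$ at $\op{diag}(y,1)$ is
\[
|y|^{1/2}\int_{\A^\times}\tilde\phi(ty,t^{-1})\,\omega(t)\,d^\times t .
\]
At a real place the local integral is $-2ie^{-2\pi y}$ for $y>0$, and $0$ for $y<0$. At the finite places the integrand is invariant under $\widehat\cO_F^\times$, so the integral is a finite sum of $p$-integral algebraic numbers. Since $\omega$ is ramified, $\tilde\phi(a,0)=0$. The constant term is therefore $u_{1/2}$, and $c_0=\pi^{-d}L_\fc(1,\omega)$. By the functional equation this is an integral multiple of $\prod_\chi L(0,\overline{\xi_1\xi_2\chi})$, which is integral as the conductors are prime to $p$. Thus $\be$ is an integral holomorphic form of weight one and central character $\omega^{-1}$.

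The product $\bg\be$ is invariant under $K_0(\fc)$. Let $\bh$ be its trace to $K_0(\n)$, so that $i(\n)\langle\bh,\bff\rangle=i(\fc)\langle\bg\be,\bff\rangle$. On $\op{GL}_2(\widehat\cO_F)$, the function $u_s$ is supported on $K_0(\fc)$. Up to the factors we are ignoring, unfolding gives
\[
i(\fc)\langle\bg\be_s,\bff\rangle=
\left(\frac{\Gamma(s+\frac12)^2}{(4\pi^2)^{s+1/2}}\right)^{\!d}
L_\fc(2s,\omega)\sum_\fa\frac{c(\fa,\bff)c(\fa,\bg)}{\op N\fa^{s+1/2}} .
\]
By Rankin's identity, the product of the last two factors is $L(\bff,\xi_1,s+\frac12)L(\bff,\xi_2,s+\frac12)$. Hence
\begin{equation}\label{num}
i(\n)\langle\bh,\bff\rangle\sim\pi^{-2d}L(\bff,\xi_1,1)L(\bff,\xi_2,1).
\end{equation}

Now define $\be'_s$ in the same way, with $\omega=1$, with $\n$ in place of $\fc$, and with $e^{-\pi(x^2+y^2)}$ at the real places. Unfolding gives
\[
i(\n)\langle\bff\be'_s,\bff\rangle=
\left(\frac{\Gamma(s)\Gamma(s+1)}{\pi^s(4\pi)^{s+1}}\right)^{\!d}
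\zeta_{F,\n}(s)\,L^*(\sym\bff,s+1),
\]
again up to the ignored factors. The residue of $\be_s'$ at $s=1$ is $\frac12\op{vol}(\A^1/F^\times)\int_{\A^2}\phi$. This residue and that of $\zeta_{F,\n}$ are both unit multiples of
\[
\op{vol}(\A^1/F^\times)\prod_{\q\mid\n}(1-\op N\q^{-1}).
\]
So the class number and regulator cancel, and $i(\n)\langle\bff,\bff\rangle\sim\pi^{-3d}L^*(\sym\bff,2)$. Dividing \eqref{num} by this relation proves the proposition.
\end{proof}

\subsection{Congruence numbers and Selmer groups}
Let $\bA=\op{Ad}^0(T_pE)\otimes\Q_p/\Z_p$, so that $\bA[p]=V$. A class with coefficients in $\bA[p^j]$ defines an extension of $E[p^j]$ by itself. We call it \emph{flat} at a place above $p$ if this extension comes from a finite flat group scheme there. This condition is compatible with the inclusions $\bA[p^j]\subset\bA[p^{j+1}]$; see \cite[\S2.4]{DDT}. By Raynaud's uniqueness theorem and descent, it can be checked after an unramified extension.

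Since $H^0(F,\bA)=0$, we have $H^1(F,\bA)[p^j]=H^1(F,\bA[p^j])$. Let $\Sel(F)\subset H^1(F,\bA)$ consist of the classes which are flat above $p$ and unramified outside $S\cup\{p\}$. No condition is imposed above $S$. Define $\Sel(\Q)$ similarly, and define $\sL(\chi)$ like $\sL_S(\chi)$ but with the primitive L-function.

\begin{Proposition}\label{upper}
For admissible $F$, we have
$\sum_{\chi\in\widehat\Delta}v(\sL(\chi))\leq\len\Sel(F)$.
\end{Proposition}

\begin{proof}
Take the ring generated by the $T_\q$, $\q\nmid Np$, on all holomorphic forms of weight two, level $\n$ and trivial central character. Let $\T_F$ be its tensor product with $\Z_p$. Let $\lambda:\T_F\to\Z_p$ be the homomorphism given by $\bff$, with kernel $\wp$. The Fitting ideal of $\wp$ annihilates $\wp$, and its image under $\lambda$ is the Fitting ideal of $\wp/\wp^2$. So there is $t\in\T_F$ with $t\wp=0$ and $v(\lambda(t))=\len\wp/\wp^2$.

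The $\lambda$-eigenspace is spanned by the newform $\bff$. For $\bh$ as in Proposition \ref{rankin}, we therefore have
\[
\bh|t=\lambda(t)\frac{\langle\bh,\bff\rangle}{\langle\bff,\bff\rangle}\,\bff .
\]
The coefficient $c(\cO_F,\bh|t)$ is integral. With Lemma \ref{unit}, this gives
\[
v\big(L^*(\sym\bff,2)/(\pi\Omega)^d\big)\leq\len\wp/\wp^2 .
\]
The number $L^*(\sym\bff,2)$ is an integral multiple of $\prod_\chi L(\sym E\otimes\chi,2)$. In the functional equation for $\chi\in\X$ \cite{GJ}, \cite{CS}, the conductor and root number are $p$-adic units, and the gamma factor is $(2\pi)^{-s}\Gamma(s)\pi^{-s/2}\Gamma(s/2)$. Hence $L(\sym E\otimes\chi,2)/\pi\Omega\sim\sL(\bar\chi)$, and $\sum_\chi v(\sL(\chi))\leq\len\wp/\wp^2$.

It remains to apply the elementary half of the comparison between Hecke algebras and deformations. As $d$ is odd, the Galois representations of the cusp forms in question occur in Jacobians of Shimura curves with good reduction above $p$ \cite{Ca86}. As $\rb|_{G_F}$ is absolutely irreducible, \cite{Ca94} gives a representation of $G_F$ over the local factor of $\T_F$ through which $\lambda$ passes. It is unramified outside $Np$, has cyclotomic determinant, has flat finite quotients above $p$, and specializes to $T_pE$ under $\lambda$. A homomorphism $\wp/\wp^2\to\Z/p^j\Z$ gives a ring map from this factor to the dual numbers over $\Z/p^j\Z$, and hence a class in $\Sel(F)[p^j]$. The class determines the homomorphism, since traces of Frobenius generate the ring. So $\len\wp/\wp^2\leq\len\Sel(F)$.
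\end{proof}

\section{Selmer groups in tame $p$-extensions: the algebraic side}

From now on $\rb$ is not real dihedral. Implied constants depend only on $E$, $p$ and $S$.

\subsection{The choice of the field}
Let $q$ be admissible. As a module for $G_{\Q_q}$ we have $\bA=\bA_0\oplus\bA_1$. Here $\bA_0\cong\Q_p/\Z_p$ has trivial action, and $\op{Frob}_q-1$ is invertible on $\bA_1$. Since $q\equiv1\pmod p$, the modules $\bA_1$ and $\bA_1[p]$ have no cohomology over $\Q_q$ or any finite totally ramified extension. Thus $H^1(\Q_q,V)=\op{Hom}(G_{\Q_q},\F_p)\otimes V_0$, where $V_0=\bA_0[p]$. If $\theta:G_\Q\to\Z/p^n\Z$ is surjective on inertia at $q$, let $\mathcal T_q(\theta)$ be the line $(\theta\bmod p)\otimes V_0$. It is complementary to the unramified line, and it is the kernel of restriction to the local extension cut out by $\theta$.

\begin{Proposition}\label{field}
For every $n\geq1$ there are infinitely many admissible fields $F$ of degree $p^n$, cut out by characters $\theta$, with the following properties.
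\begin{enumerate}
\item We have $\#Q=O(1)$, and every prime in $S$ is inert in $F$.
\item A class in $H^1(\Q,V)$ which is flat at $p$, is unramified outside $Q\cup\{p\}$, and lies in $\mathcal T_q(\theta)$ for all $q\in Q$, is zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a finite set $P$ of primes, let $L_P$ be obtained from $\Q(\mu_{p^n\ell_1\ell_2})$ by adjoining $p$-th roots of the primes in $P$. Put $\cG_1=\cG\cap\op{SL}_2(\F_p)$. Since $\rb$ is unramified at $\ell_1,\ell_2$, it maps the Galois group of $\Q(\mu_{p\ell_1\ell_2})$ onto $\cG_1$. The group $\cG_1$ is $\op{SL}_2(\F_p)$ or has order prime to $p$, so it has no quotient of order $p$. Hence
\begin{equation}\label{disjoint}
\rb(G_{L_P})=\cG_1 .
\end{equation}

For each irreducible summand $U$ of $V$, the group $\cG_1$ contains an element with distinct eigenvalues whose fixed line in $V$ lies in $U$. In case (a) of Lemma \ref{image}, any non-scalar element of order prime to $p$ will do. In case (b), the commutator subgroup of $\cG$ contains a non-scalar element of $\rb(G_K)$, which serves for $U=\epsilon_K$. Since $K\not\subset\Q(\mu_p)$, the group $\cG_1$ also contains an element outside $\rb(G_K)$, which serves for $U=V_2$.

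\emph{The first prime.} By Kummer theory, \eqref{disjoint} and the Chebotarev theorem, there are infinitely many admissible primes $q_0$ modulo which no $\ell\in S$ is a $p$-th power. Fix one, together with a surjection $\theta_0:G_\Q\to\Z/p^n\Z$ of conductor $q_0$. Let $\Sigma\subset H^1(\Q,V)$ be the Selmer group with the flat condition at $p$, the condition $\mathcal T_{q_0}(\theta_0)$ at $q_0$, and the unramified condition at all other primes. Let $\Sigma^*\subset H^1(\Q,V(1))$ be the dual Selmer group. Then $r=\dim\Sigma$ is $O(1)$.

We claim that $\Sigma$ and $\Sigma^*$ decompose along the irreducible summands $U$ of $V$, and that $\dim\Sigma_U=\dim\Sigma_U^*$. By Fontaine--Laffaille theory the flat condition is the Bloch--Kato subgroup $H^1_f(\Q_p,V)$. It respects direct sums, has dimension $\dim H^0(\Q_p,V)+1$, and equals the unramified subgroup on an unramified summand; see \cite[Lemma 4.5]{BK}, \cite[\S2.5]{DDT} and \cite{DFG}. The other local conditions also respect the decomposition, and have the same dimension as the local $H^0$ on each summand. The Greenberg--Wiles formula \cite[\S2.3]{DDT} therefore reads
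\begin{equation}\label{GW}
\dim\Sigma_U-\dim\Sigma_U^*=\dim H^1_f(\Q_p,U)-\dim H^0(\Q_p,U)-\dim H^0(\mathbb R,U).
\end{equation}
For $V$ the right side is $1-1=0$. In case (b) it is also $0$ for $\epsilon_K$, because $K$ is imaginary, and hence it is $0$ for $V_2$. This proves the claim.

\emph{The remaining primes.} Put $L=L_{S\cup\{q_0\}}$ and $L'=L(E[p])$. The composition factors of the $G_\Q$-module $\op{Gal}(L'/\Q(E[p]))$ are trivial or $\mu_p$, and neither is isomorphic to $U$ or $U(1)$. By Lemma \ref{image} and inflation--restriction, restriction to $G_{L'}$ is injective on $H^1(\Q,U)$ and on $H^1(\Q,U(1))$.

Let $x\in\Sigma_U$ and $y\in\Sigma_U^*$ be nonzero. By irreducibility, their restrictions to $G_{L'}$ are surjective homomorphisms. By \eqref{disjoint}, choose $\sigma\in G_L$ such that $\rb(\sigma)$ has distinct eigenvalues and $U/(\sigma-1)U$ is a line. The $\gamma\in G_{L'}$ with $x(\sigma\gamma)\in(\sigma-1)U$ form a coset of a subgroup of index $p$, and likewise for $y$. Two such cosets do not cover $G_{L'}$. The Chebotarev theorem now gives a new admissible prime $q$, split in $L$, at which both $x$ and $y$ are nonzero.

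We repeat this step, each time choosing $x$ and $y$ to vanish at the primes already chosen in this way. By the claim, we arrive at primes $q_1,\dots,q_r$ for which both maps
\begin{equation}\label{iso}
\Sigma\to\bigoplus_{i=1}^rH^1_{\op{ur}}(\Q_{q_i},V),\qquad
\Sigma^*\to\bigoplus_{i=1}^rH^1_{\op{ur}}(\Q_{q_i},V(1))
\end{equation}
are isomorphisms.

\emph{The field.} Choose surjections $\theta_i:G_\Q\to\Z/p^n\Z$ of conductor $q_i$. Let $F$ be cut out by $\theta=\theta_0+\dots+\theta_r$, so that $Q=\{q_0,\dots,q_r\}$. For $i\geq1$ the prime $q_i$ splits in $L$, so $\theta_i\bmod p$ vanishes on the decomposition groups at $S\cup\{q_0\}$. Hence the primes in $S$ are inert in $F$, and $\mathcal T_{q_0}(\theta)=\mathcal T_{q_0}(\theta_0)$.

Let $z$ be a class as in (2). Global reciprocity gives $\sum_{i\geq1}\langle z_{q_i},y_{q_i}\rangle=0$ for all $y\in\Sigma^*$. By the second isomorphism in \eqref{iso}, each $z_{q_i}$ with $i\geq1$ is unramified. It also lies in $\mathcal T_{q_i}(\theta)$, so it is zero. Thus $z\in\Sigma$, and $z=0$ by the first isomorphism.
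\end{proof}

\begin{Remark}\label{euler}
If $K$ is real, the right side of \eqref{GW} is $-1$ for $\epsilon_K$ and $+1$ for $V_2$. This imbalance persists under even twists unramified at $p$, and is the algebraic counterpart of Proposition \ref{sign}.
\end{Remark}

\subsection{The length of the Selmer group}
\begin{Proposition}\label{length}
For $F$ as in Proposition \ref{field}, we have $\len\Sel(F)=O(n)$.
\end{Proposition}

\begin{proof}
There is one place of $F$ above each prime in $Q\cup S$. Consider the $\Delta$-equivariant restriction map
\[
\Sel(F)[p]\longrightarrow\bigoplus_{q\in Q}H^1_{\op{ur}}(F_q,V)\oplus\bigoplus_{\ell\in S}H^1(I_\ell,V)^{G_{F_\ell}} .
\]
If its kernel were nonzero, it would contain a nonzero element fixed by the $p$-group $\Delta$. As $H^0(F,V)=0$, this element would descend to $H^1(\Q,V)$, contradicting Proposition \ref{field}(2). So the map is injective.

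Each summand on the right has dimension at most $3$. Let $X$ be the Pontryagin dual of $\Sel(F)$, and let $\delta$ generate $\Delta$. Since $\delta$ acts unipotently on each summand, we obtain
\begin{equation}\label{X}
\dim X/pX=O(1),\qquad(\delta-1)^3X\subset pX .
\end{equation}

Let $Y=p^iX$, and let $\Phi_{p^j}$ be the cyclotomic polynomial, with $j\geq1$. We have
\[
\Phi_{p^j}(\delta)\equiv p+(\delta-1)^{(p-1)p^{j-1}}\pmod{p(\delta-1)\Z_p[\Delta]}.
\]
As $p-1\geq4$, it follows from \eqref{X} that $\Phi_{p^j}(\delta)-p$ maps $Y$ into $(\delta-1)pY$. Nakayama's lemma gives $\Phi_{p^j}(\delta)Y=pY$. So the norm element $\prod_{j=1}^n\Phi_{p^j}(\delta)$ maps $X$ onto $p^nX$. It factors through the coinvariants $X_\Delta$, and hence
\[
\len X\leq n\dim X/pX+\len X_\Delta .
\]

The dual of $X_\Delta$ is $\Sel(F)^\Delta$. It consists of classes in $H^1(\Q,\bA)$ which are flat at $p$ and unramified outside $S\cup Q\cup\{p\}$. The restriction of such a class to inertia at $q\in Q$ is a homomorphism from $\Delta$ to $\bA_0$. Therefore $\len X_\Delta\leq\len\Sel(\Q)+n\,\#Q$.

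Finally, $\Sel(\Q)$ is finite. This is the theorem of Wiles and Taylor--Wiles, as extended to all conductors in \cite{Di}; see also \cite{DFG}. Its hypothesis is that $\rb$ remains absolutely irreducible over the quadratic subfield of $\Q(\mu_p)$, which holds by Lemma \ref{image}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
Let $F$ be as in Proposition \ref{field}. The number $\sL(1)$ is nonzero and independent of $F$. Propositions \ref{upper} and \ref{length} thus give
\[
\sum_{1\neq\chi\in\widehat\Delta}v(\sL(\chi))\leq O(n).
\]
We have $\sL_S(\chi)=\sL(\chi)\prod_{\ell\in S}P_\ell(\chi(\ell)/\ell)$, where $P_\ell\in\Z[T]$ is the Euler polynomial of $\sym E$ at $\ell$. Write $P_\ell(T/\ell)=\prod_u(1-uT)$. Since $\ell$ is inert in $F$,
\[
\prod_{\chi\neq1}(1-u\chi(\ell))=1+u+\dots+u^{p^n-1}.
\]
Each $u$ is $p$-integral and has degree at most $3$ over $\Q$. It is therefore not a nontrivial root of unity of $p$-power order, and the right side has valuation at most $n+O(1)$. We conclude that
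\[
\sum_{1\neq\chi\in\widehat\Delta}v(\sL_S(\chi))\leq O(n).
\]
Every term is non-negative by \eqref{tchi}, and $(p-1)p^{n-1}$ of the characters have order $p^n$. So one of these satisfies $v(\sL_S(\chi))\leq Cn/p^n$. There are infinitely many choices of $F$, and the theorem is proved. \qed

\end{document}
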